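\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pol}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Large deviations for patterned matrices]{Large deviations for the spectral measure of random Toeplitz and Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large deviation principles for the spectral measure of random symmetric Toeplitz and Hankel matrices, and more generally of any self-adjoint polynomial in independent Toeplitz, Hankel and Gaussian Wigner matrices. For Gaussian entries the speed is $n$, and the rate function is obtained by minimizing a specific relative entropy over stationary processes. For entries with tails of order $\exp(-\kappa t^\alpha)$, $0<\alpha<2$, the speed is $n^{\alpha/2}$. We also derive some properties of the rate functions.
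\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The \textit{spectral measure} of an $n\times n$ Hermitian matrix $B$ with eigenvalues $\lambda_1,\ldots,\lambda_n$ is
\[
L(B)=\frac1n\sum_{i=1}^n\delta_{\lambda_i}.
\]
It belongs to the space $\mathcal P(\R)$ of probability measures on $\R$, which carries the weak topology. Random elements $Z_n$ of a metric space satisfy the \textit{large deviation principle} (LDP) with \textit{speed} $v_n$ and \textit{good rate function} $I$ if the sets $\{I\le M\}$ are compact and
\[
\limsup_n\frac{\log\Prob(Z_n\in F)}{v_n}\le-\inf_F I,\qquad
\liminf_n\frac{\log\Prob(Z_n\in G)}{v_n}\ge-\inf_G I
\]
for all closed $F$ and open $G$.

For Wigner matrices there are two classical results of this kind. Ben Arous and Guionnet \cite{BG} proved the LDP at speed $n^2$ for the Gaussian ensembles, starting from the joint density of the eigenvalues. Bordenave and Caputo \cite{BC} treated entries with tails of order $\exp(-\kappa t^\alpha)$, $0<\alpha<2$. There the speed is $n^{1+\alpha/2}$, and the measures of finite rate are free convolutions with the semicircle law. For several Gaussian Wigner matrices, upper and lower bounds were obtained by Biane, Capitaine and Guionnet \cite{BCG}.

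A Toeplitz or Hankel matrix contains only $O(n)$ independent variables, each repeated along a diagonal or an anti-diagonal. Bai \cite{Bai} asked for the behavior of their spectra. The limiting spectral distributions were found by Bryc, Dembo and Jiang \cite{BDJ} and, for the Toeplitz matrix, also by Hammond and Miller \cite{HM}. Joint convergence of such matrices, with each other and with Wigner matrices, is proved in \cite{BBGH}; see \cite{BV} for a recent approach through circulants. Sen and Vir\'ag \cite{SV1} identified the Toeplitz limit $\gamma_T$ as the expected spectral measure of a random operator and proved that it has a bounded density.

All these results describe the typical spectrum. To our knowledge no LDP has been proved for these spectral measures, even for one Gaussian Toeplitz matrix. No usable formula for the joint density of the eigenvalues is known, the norms are unbounded, and a single entry can move the whole spectrum. The closest results that we know are the following. Bercu and Bryc \cite{BB} proved an LDP for the empirical measure of a vanishing fraction of the Fourier coefficients of an independent sequence; these coefficients are eigenvalues of a circulant matrix. Guionnet and Memin \cite{GM} proved an LDP at speed $n$ for tridiagonal matrices with independent entries, by a subadditivity argument that uses the band structure.

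In this article we solve the problem for the two classes of entries considered in \cite{BG} and \cite{BC}. Theorem~\ref{thm:gauss} gives the LDP at speed $n$ for Gaussian entries. Theorem~\ref{thm:heavy} gives the LDP at speed $n^{\alpha/2}$ for stretched exponential entries. Both hold for every self-adjoint polynomial in independent Toeplitz, Hankel and Gaussian Wigner matrices. Theorem~\ref{thm:rate} contains bounds and some exact values for the rate functions of one Toeplitz matrix. It shows that confining a fraction $\theta$ of the eigenvalues to a short interval has a cost linear in $\theta$, as for independent points. For Gaussian Wigner matrices this cost is quadratic.

The main step is a joint convergence result for \textit{deterministic} Toeplitz and Hankel matrices. If the Fourier transforms of their entries look locally like a stationary process with law $Q$, then the spectral measure of the polynomial converges to a limit $\Phi(Q)$ that is continuous in $Q$. The Wigner matrices are free from the others in this limit, and their own deviations are too unlikely to matter. The problem is thus transferred to the Fourier transforms. We take the embedding in a circulant matrix, and the operator $\Pi$ below, from Sen and Vir\'ag \cite{SV1,SV2}. The splitting of heavy entries by size follows \cite{BC}.

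Our theorems do not cover non-Gaussian entries with light tails, such as random signs. Also, the rate functions are given by variational formulas, which we evaluate only in special cases.

Section~\ref{sec:def} introduces symbols, their empirical processes and the map $\Phi$. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.

\section{Basic definitions and notation}\label{sec:def}
\subsection{Matrices, inputs and symbols}
Fix integers $p,q,r\ge0$ with $p+q\ge1$. An \textit{input} of order $n$ is a vector
\[
x=(x^1,\ldots,x^{p+q})\in\mathcal X_n=(\R^n)^p\times(\R^{2n})^q,
\]
where the coordinates of each $x^a$ are numbered from $0$. It defines $p$ Toeplitz and $q$ Hankel matrices with rows and columns $0\le l,m<n$:
\[
A_n^a=n^{-1/2}\big((x^a_{|l-m|})\big)\quad(a\le p),\qquad
A_n^a=n^{-1/2}\big((x^a_{l+m})\big)\quad(a>p).
\]
The coordinate $x^a_{2n-1}$ is not used by the matrix. Let $W_n^1,\ldots,W_n^r$ be real symmetric matrices with i.i.d.\ $N(0,1/n)$ entries on and above the diagonal, independent of each other and of the input. Fix a self-adjoint polynomial $\pol$ in $p+q+r$ non-commuting self-adjoint variables. We study
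\[
L_n=L\big(\pol(A_n^1,\ldots,A_n^{p+q},W_n^1,\ldots,W_n^r)\big).
\]

Let $d(\mu,\nu)$ be the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over $1$-Lipschitz functions $f$ of total variation at most $1$. This is a complete metric for $\mathcal P(\R)$. The interlacing and Hoffman--Wielandt inequalities give
\begin{equation}\label{eq:dist}
d(L(B),L(B'))\le\min\big\{n^{-1}\rank(B-B'),\ n^{-1/2}\|B-B'\|_{HS}\big\}.
\end{equation}
Changing the arguments of $\pol$ by matrices of rank at most $k$ changes its value by a matrix of rank at most $C_\pol k$.

Put $\mathcal Z=\R^p\times\C^q$ and let $N\ge n$. A \textit{symbol} of period $2N$ is a $2N$-periodic sequence $\omega=(\omega_j)_{j\in\Z}$ in $\mathcal Z$ with $\omega_{-j}=\overline{\omega_j}$. Define $v_j\in\C^n$ by $v_j(m)=(2N)^{-1/2}e^{i\pi jm/N}$, and set
\begin{equation}\label{eq:Aomega}
A_n^a(\omega)=\sum_{j\in\Z_{2N}}\omega_j^a\,v_jv_j^*\quad(a\le p),\qquad
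A_n^a(\omega)=\sum_{j\in\Z_{2N}}\omega_j^a\,v_jv_{-j}^*\quad(a>p).
\end{equation}
These matrices are real and symmetric. We write $L_n(\omega)$ for the spectral measure of $\pol$ evaluated at them and at the Wigner matrices.

To $x\in\mathcal X_n$ attach the function $\varphi_x:\R\to\mathcal Z$ with coordinates
\[
\varphi_x^a(t)=x_0^a+2\sum_{k=1}^{n-1}x_k^a\cos(\pi kt)\quad(a\le p),\qquad
\varphi_x^a(t)=\sum_{k=0}^{2n-1}x_k^ae^{-i\pi kt}\quad(a>p),
\]
and the symbol $\widehat x_j=n^{-1/2}\varphi_x(j/N)$. For every $N\ge n$, Fourier inversion gives $A_n^a(\widehat x)=A_n^a$, and Parseval's identity gives
\begin{equation}\label{eq:parseval}
\frac1{2N}\sum_{j\in\Z_{2N}}|\widehat x_j|^2\le\frac2n|x|^2 .
\end{equation}
Here and below $|\cdot|$ is the Euclidean norm. The freedom to choose $N$ will be needed for Theorem~\ref{thm:heavy}.

\subsection{Stationary processes}
Let $S$ be the shift on $\mathcal Z^\Z$, and let $\mathcal S$ be the space of $S$-invariant probability measures, with the weak topology. The \textit{empirical process} of a word $(z_1,\ldots,z_m)$ in $\mathcal Z$ is $m^{-1}\sum_{j=1}^m\delta_{S^jz}\in\mathcal S$, where $z$ is the periodic extension of the word. For a symbol $\omega$ of period $2N$, let $R(\omega)$ be the empirical process of $(\omega_1,\ldots,\omega_{2N})$, and let $R^\circ(\omega)$ be that of $(\omega_1,\ldots,\omega_{N-1})$.

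Choose smooth compactly supported functions $F_u$ of $(\omega_j)_{|j|\le m_u}$, $u\ge1$, whose integrals determine weak convergence. Scale them so that
\[
|F_u|\le1,\qquad |F_u(\omega)-F_u(\omega')|\le\frac1{2m_u+1}\sum_{|j|\le m_u}|\omega_j-\omega_j'| .
\]
Then $\rho(Q,Q')=\sum_u2^{-u}|\int F_u\,d(Q-Q')|$ metrizes $\mathcal S$, and $\rho(Q,Q')\le\E|\omega_0-\omega_0'|$ for every stationary coupling of $Q$ and $Q'$. By \eqref{eq:parseval}, inputs $x,x'\in\mathcal X_n$ satisfy, for any common choice of $N$,
\begin{equation}\label{eq:rho}
\rho\big(R(\widehat x),R(\widehat{x'})\big)\le\sqrt{2/n}\;|x-x'| .
\end{equation}

Let $\Gamma\in\mathcal S$ be the law under which all coordinates $\omega_j^a$ are independent, with law $N(0,2)$ for $a\le p$, and with independent $N(0,1)$ real and imaginary parts for $a>p$. The \textit{specific relative entropy} of $Q\in\mathcal S$ is
\[
h(Q)=\lim_m\frac1mH(Q_m|\Gamma_m)=\sup_m\frac1mH(Q_m|\Gamma_m),
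\]
where $Q_m$ is the law of $(\omega_1,\ldots,\omega_m)$ and $H$ is relative entropy. The function $h$ is convex and vanishes only at $\Gamma$. The entropy inequality gives $\E_Q|\omega_0|^2\le C(1+h(Q))$.

\subsection{The limiting operators}
For a bounded real function $g$ on $\R/2\Z$, define an operator on $\ell^2(\Z)$ by
\[
C_g(j,k)=\frac12\int_0^2g(t)e^{i\pi(k-j)t}\,dt .
\]
It is unitarily equivalent to multiplication by $g$. Thus $\Pi=C_{\one_{[0,1)}}$ is a projection, and $\Pi(0,0)=1/2$. On $\ell^2(\Z)\otimes\C^2$ put $\mathbf C_g=C_g\oplus\overline{C_g}$ and $\mathbf P=\Pi\oplus\overline\Pi$, where the bar conjugates the entries. Let $\mathbf D^a$ be the block diagonal operator whose block at $j$ is
\[
\begin{pmatrix}\omega_j^a&0\\0&\omega_j^a\end{pmatrix}\quad(a\le p),\qquad
\begin{pmatrix}0&\omega_j^a\\ \overline{\omega_j^a}&0\end{pmatrix}\quad(a>p).
\]

Suppose that $\omega$ has law $Q\in\mathcal S$ and that $\omega_0$ is bounded. For $\mathbf X$ in the algebra generated by these operators, let $\mathbf X(0,0)$ be its $2\times2$ block at the origin, and put
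\[
\tau_Q(\mathbf X)=\E_Q\Tr\mathbf X(0,0).
\]
This functional is positive, it is tracial by stationarity, and $\tau_Q(\mathbf P)=1$. So the operators $\mathbf A^a=\mathbf P\mathbf D^a\mathbf P$ lie in a non-commutative probability space with unit $\mathbf P$. Adjoin standard semicircular variables $\mathbf s^1,\ldots,\mathbf s^r$, free from each other and from the family $(\mathbf A^a)$. We define $\Phi(Q)\in\mathcal P(\R)$ to be the distribution of the bounded self-adjoint variable $\pol(\mathbf A,\mathbf s)$.

For general $Q$, let $\vartheta_K$ be the radial projection of $\mathcal Z$ onto the closed ball of radius $K$. Put $\omega^K=(\vartheta_K\omega_j)_j$, let $Q^K$ be its law, and define
\begin{equation}\label{eq:Phi}
\Phi(Q)=\lim_{K\to\infty}\Phi(Q^K).
\end{equation}
Lemma~\ref{lem:key} shows that this limit exists and is continuous in $Q$.

\section{Main results}\label{sec:main}
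We begin with Gaussian entries. For $Q\in\mathcal S$ set
\[
\mathcal H(Q)=h(Q)+\frac14\sum_{a\le p}\big(\E_Q\omega_0^a\big)^2
\]
if $h(Q)<\infty$, and $\mathcal H(Q)=\infty$ otherwise.

\begin{theorem}\label{thm:gauss}
Suppose that the coordinates of the input are i.i.d.\ $N(0,1)$. Then $L_n$ satisfies the LDP in $\mathcal P(\R)$ with speed $n$ and good rate function
\[
I(\mu)=\inf\{\mathcal H(Q):Q\in\mathcal S,\ \Phi(Q)=\mu\}.
\]
The only zero of $I$ is $\Phi(\Gamma)$. If $r=0$, then $I$ is convex.
\end{theorem}

\begin{remark}\label{rem:zero}
(i) By the Borel--Cantelli lemma, $L_n\to\Phi(\Gamma)$ almost surely. For one Toeplitz matrix, $\Phi(\Gamma)$ is therefore the law $\gamma_T$ of \cite{BDJ,HM}, which has mean $0$ and variance $1$. When $\pol$ involves two of the three types of matrices, the moments of $\Phi(\Gamma)$ are the limits given by the joint convergence in \cite[Theorems 3.1 and 3.2]{BBGH}.

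(ii) The second term of $\mathcal H$ comes from the diagonal entries of the Toeplitz matrices. These do not affect the typical spectrum, but they do affect its large deviations.
\end{remark}

Next we consider heavier tails. For $m\ge1$ and $c\in\mathcal X_m$, let $Q_c\in\mathcal S$ be the law of
\[
\big(\xi_j+\varphi_c(\Theta+j/m)\big)_{j\in\Z},
\]
where $\xi$ has law $\Gamma$, and $\Theta$ is uniform on $[0,2)$ and independent of $\xi$. Write $\|c\|_\alpha^\alpha=\sum_{a,k}|c_k^a|^\alpha$.

\begin{theorem}\label{thm:heavy}
Let $0<\alpha<2$ and $0<\kappa<\infty$. Suppose that the coordinates of the input are i.i.d.\ copies of a variable $X$ with mean $0$ and variance $1$, and that
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t^{-\alpha}\log\Prob(X>t)=\lim_{t\to\infty}t^{-\alpha}\log\Prob(X<-t)=-\kappa .
\end{equation}
Then $L_n$ satisfies the LDP in $\mathcal P(\R)$ with speed $n^{\alpha/2}$ and good rate function
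\[
J(\mu)=\sup_{\eta>0}\ \inf\big\{\kappa\|c\|_\alpha^\alpha:\ m\ge1,\ c\in\mathcal X_m,\ d(\Phi(Q_c),\mu)<\eta\big\}.
\]
The only zero of $J$ is $\Phi(\Gamma)$.
\end{theorem}

Thus a deviation is produced by a few entries of size $\sqrt n$, and $J$ depends on the law of $X$ only through $\alpha$ and $\kappa$.

\subsection{The rate functions of one Toeplitz matrix}
Let $p=1$, $q=r=0$ and $L_n=L(A_n^1)$. Denote the mean of $\mu$ by $\bar\mu$, and classical convolution by $*$.

\begin{theorem}\label{thm:rate}
(i) For $0<\theta\le1$ and $\lambda\in\R$, let
\[
I_{\theta,\lambda}(\eps)=\inf\{I(\mu):\mu([\lambda-\eps,\lambda+\eps])\ge\theta\}.
\]
Then
\[
\frac\theta2\le\liminf_{\eps\to0}\frac{I_{\theta,\lambda}(\eps)}{\log(1/\eps)}
\le\limsup_{\eps\to0}\frac{I_{\theta,\lambda}(\eps)}{\log(1/\eps)}\le\theta .
\]
In particular, $I(\mu)=\infty$ if $\mu$ has an atom.

(ii) If $I(\mu)<\infty$, then $\mu$ has finite variance and $I(\mu)\ge\bar\mu^2/2$. Equality holds for all translates of $\gamma_T$.

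(iii) If $J(\mu)<\infty$, then $\mu$ has finite variance and
\[
J(\mu)\ge\kappa|\bar\mu|^\alpha+\kappa\Big(\frac{(\Var\mu-1)_+}2\Big)^{\alpha/2}.
\]
If $\nu_{s,b}$ is the law of $s+2b\cos(\pi\Theta)$, where $s,b\in\R$, then
\[
J(\gamma_T*\nu_{s,b})=\kappa\big(|s|^\alpha+|b|^\alpha\big).
\]
\end{theorem}

In (iii) a classical convolution appears where a free convolution appears for Wigner matrices \cite{BC}. We have not closed the gap between the two constants in (i).

\section{Proofs}\label{sec:proof}
The letters $C$ and $c_*$ denote positive constants that do not depend on $n$ and may change from line to line.

\subsection{Proof of Theorem~\ref{thm:gauss}}
The following lemma concerns deterministic symbols. The probability in it refers to the Wigner matrices only.

\begin{lemma}\label{lem:key}
(a) The limit \eqref{eq:Phi} exists for all $Q\in\mathcal S$, and $\Phi:\mathcal S\to\mathcal P(\R)$ is continuous.

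(b) Let $\mathcal Q\subset\mathcal S$ be compact and let $\eta>0$. There are $\delta>0$ and $n_0$ with the following property. Suppose $n\ge n_0$, $n\le N\le n+\sqrt n$ and $Q\in\mathcal Q$. If $\omega$ is a symbol of period $2N$ with $\rho(R(\omega),Q)\le\delta$ or $\rho(R^\circ(\omega),Q)\le\delta$, then
\[
\Prob\big(d(L_n(\omega),\Phi(Q))>\eta\big)\le\exp(-n^{3/2}).
\]
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Take $N=n$. For each $a\le p$, let $x_n^a$ be a further independent $N(0,2)$ variable, and put $\omega_j^a=\widehat x_j^a+n^{-1/2}(-1)^jx_n^a$. For $a>p$ put $\omega_j^a=\widehat x_j^a$. The added term does not change the matrices \eqref{eq:Aomega}, since $l-m\not\equiv n\pmod{2n}$ for $0\le l,m<n$. Hence $L_n=L_n(\omega)$.

Let $\widetilde\Prob$ be the law obtained by changing the variance of $x_0^a$ from $1$ to $2$ for all $a\le p$. This device is used in \cite{SV2}. Under $\widetilde\Prob$, for $a\le p$ and $0\le j,j'\le n$,
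\[
\operatorname{Cov}(\omega_j^a,\omega_{j'}^a)=\frac2n\sum_{k\in\Z_{2n}}\cos\frac{\pi jk}n\cos\frac{\pi j'k}n .
\]
This vanishes for $j\ne j'$. For $j=j'$ it equals $2$ if $0<j<n$, and $4$ otherwise. For $a>p$ the symbol is the discrete Fourier transform of a standard Gaussian vector. It follows that, under $\widetilde\Prob$, the vectors $\omega_0,\ldots,\omega_n$ are independent and Gaussian, and $(\omega_1,\ldots,\omega_{n-1})$ has law $\Gamma_{n-1}$. Chernoff's bound gives
\begin{equation}\label{eq:energy}
\widetilde\Prob\Big(\sum_{j=0}^n|\omega_j|^2>Bn\Big)\le e^{-(c_*B-C)n}\qquad\text{for all }B>0.
\end{equation}

We use the Donsker--Varadhan theorem \cite{DV}, \cite[Chapter 6]{RS}: the empirical process of an i.i.d.\ sequence in a Polish space satisfies the LDP, with the specific relative entropy as good rate function. So under $\widetilde\Prob$, the process $R_n=R^\circ(\omega)$ satisfies the LDP with speed $n$ and rate $h$.

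To return to $\Prob$, define $M_n\in\R^p$ by
\[
M_n^a=\frac{x_0^a}{\sqrt n}=\frac1n\sum_{j=1}^{n-1}\omega_j^a+\frac{\omega_0^a+\omega_n^a}{2n}.
\]
Then
\begin{equation}\label{eq:density}
d\Prob/d\widetilde\Prob=2^{p/2}\exp(-n|M_n|^2/4).
\end{equation}
Let $m(Q)$ and $m_K(Q)$ consist of the first $p$ coordinates of $\E_Q\omega_0$ and $\E_Q\vartheta_K\omega_0$. The map $m_K$ is continuous. Also $|m(Q)-m_K(Q)|\le\E_Q|\omega_0|^2/K$, so $m_K\to m$ uniformly on the level sets of $h$. Outside the event in \eqref{eq:energy},
\[
|M_n-m_K(R_n)|\le B/K+K/n+\sqrt{B/n}.
\]
Taking $B=\sqrt K$, we see that $(R_n,m_K(R_n))$ are exponentially good approximations of $(R_n,M_n)$ as $K\to\infty$. By \cite[Theorem 4.2.23]{DZ}, the pair $(R_n,M_n)$ satisfies the LDP under $\widetilde\Prob$. Its good rate function is $h(Q)$ at $(Q,m(Q))$ and is infinite elsewhere. The exponent in \eqref{eq:density} is a continuous function of $M_n$, bounded above. Hence Varadhan's lemma shows that, under $\Prob$, $R_n$ satisfies the LDP with good rate function $\mathcal H$.

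By Lemma~\ref{lem:key}(a) and the contraction principle, $\Phi(R_n)$ satisfies the LDP with good rate function $I$. We now compare it with $L_n$. Fix $M,\eta>0$, and apply Lemma~\ref{lem:key}(b) to $\mathcal Q=\{\mathcal H\le M\}$. Since $\mathcal Q$ is compact, we may decrease $\delta$ so that $d(\Phi(Q'),\Phi(Q))\le\eta$ whenever $Q\in\mathcal Q$ and $\rho(Q',Q)\le\delta$. Conditioning on $\omega$ gives
\[
\Prob\big(d(L_n,\Phi(R_n))>2\eta\big)\le\exp(-n^{3/2})+\Prob\big(\rho(R_n,\mathcal Q)\ge\delta\big)\le e^{-(M+o(1))n}.
\]
As $M$ is arbitrary, $L_n$ and $\Phi(R_n)$ are exponentially equivalent. So they satisfy the same LDP \cite[Theorem 4.2.13]{DZ}.

The infimum defining $I(\mu)$ is attained when it is finite, and $\mathcal H$ vanishes only at $\Gamma$. This identifies the zero of $I$. If $r=0$, then $\Phi$ is affine, because $\tau_Q$ is affine in $Q$. Since $\mathcal H$ is convex, so is $I$.
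\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $n\to\infty$ along any sequence, with $n\le N\le n+\sqrt n$. Let $\omega=\omega^{(n)}$ be symbols of period $2N$ such that $R(\omega)\to Q$ or $R^\circ(\omega)\to Q$. We shall show that for each $\eta>0$ there is $c_*>0$ such that
\begin{equation}\label{eq:seq}
\Prob\big(d(L_n(\omega),\Phi(Q))>\eta\big)\le e^{-c_*n^2}\qquad\text{for all large }n.
\end{equation}
In Steps 1 and 2 we assume that $|\omega_j|\le K$ for all $j$ and $n$.

\medskip
\noindent\textbf{Step 1: Joint moments.}
Define $V:\C^n\to\C^{\Z_{2N}}$ by $(Vy)_j=v_j^*y$. Then $V^*V$ is the identity, and $A_n^a(\omega)=V^*D^aV$, where
\[
D^a=\sum_j\omega_j^ae_je_j^*\quad(a\le p),\qquad D^a=\sum_j\omega_j^ae_je_{-j}^*\quad(a>p).
\]
In particular, $\|A_n^a(\omega)\|\le\|D^a\|\le K$. For a real function $g$ on $\R/2\Z$, let
\[
C_g^N(j,k)=\frac1{2N}\sum_{m=0}^{2N-1}g(m/N)e^{i\pi(k-j)m/N},\qquad j,k\in\Z_{2N}.
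\]
This matrix has eigenvalues $g(m/N)$, with eigenvectors that do not depend on $g$. The projection $P=VV^*$ is the case $g=\one_{[0,n/N)}$. For any $a_1,\ldots,a_k$,
\begin{equation}\label{eq:word}
\frac1n\Tr\big(A_n^{a_1}(\omega)\cdots A_n^{a_k}(\omega)\big)=\frac1n\Tr\big(PD^{a_1}P\cdots D^{a_k}P\big).
\end{equation}

Fix $\eps>0$. Choose a trigonometric polynomial $g$, say of degree $b$, with $0\le g\le1$ and $\int_0^2|g-\one_{[0,1)}|<\eps$; a Fej\'er mean will do. For large $n$ the trace norm of $P-C_g^N$ is at most $\eps n$. So replacing every $P$ in \eqref{eq:word} by $C_g^N$ changes the value by at most $(k+1)K^k\eps$. Similarly $\tau_Q(|\mathbf P-\mathbf C_g|)<\eps$, and replacing every $\mathbf P$ by $\mathbf C_g$ changes $\tau_Q(\mathbf P\mathbf D^{a_1}\mathbf P\cdots\mathbf D^{a_k}\mathbf P)$ by at most the same amount.

Let $X_N$ and $\mathbf X$ be the two products after this replacement. The function $F(\omega)=\Tr\mathbf X(0,0)$ is a polynomial in finitely many $\omega_j^a$ and their conjugates. For large $N$, the entries of $C_g^N$ agree with those of $C_g$ at cyclic distance at most $b$ from the diagonal, and they vanish elsewhere. Moreover $C_g^N(-j,-l)=\overline{C_g^N(j,l)}$.

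Suppose that $j$ is at distance more than $(k+1)b$ from $N\Z$. Then the residues $j+l$ and $-j-l$, $|l|\le(k+1)b$, are all distinct modulo $2N$. Identify $e_{j+l}$ and $e_{-j-l}$ with the two basis vectors at site $l$ of $\ell^2(\Z)\otimes\C^2$. On these vectors $C_g^N$ has the same entries as $\mathbf C_g$, and $D^a$ has the same entries as $\mathbf D^a$ for the sequence $S^j\omega$. A product containing $k+1$ band matrices of width $b$ does not leave this window. Therefore
\[
X_N(j,j)+X_N(-j,-j)=F(S^j\omega).
\]
Only $O(1)$ residues $j$ are excluded, and their contributions are bounded. Summing over half a period, or over a full period, we get
\[
\frac1n\Tr X_N=\int F\,dR^\circ(\omega)+o(1)=\int F\,dR(\omega)+o(1).
\]
Under either hypothesis this converges to $\int F\,dQ=\tau_Q(\mathbf X)$. Letting $\eps\to0$, we conclude that all joint moments of $(A_n^a(\omega))_a$ converge to those of $(\mathbf A^a)_a$.

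Independent Wigner matrices are almost surely asymptotically free from each other and from deterministic Hermitian matrices that have bounded norms and convergent joint moments \cite{Voi}, \cite[Theorem 5.4.5]{AGZ}. Hence the moments of $L_n(\omega)$ converge to those of the compactly supported law $\Phi(Q)$. In particular $L_n(\omega)\to\Phi(Q)$ in probability.

\medskip
\noindent\textbf{Step 2: Concentration.}
This step follows the method of \cite{GZ}. Let $\chi(t)=\max(-3,\min(t,3))$, and let $G$ be the $d$-distance from $\Phi(Q)$ to the spectral measure obtained when every $W_n^i$ is replaced by $\chi(W_n^i)$. Since $\|W_n^i\|\to2$ in probability, Step 1 shows that $G\to0$ in probability.

The map $W\mapsto\chi(W)$ is $1$-Lipschitz for the Hilbert--Schmidt norm, and all arguments of $\pol$ are now bounded. By \eqref{eq:dist}, $G$ is a $C/n$-Lipschitz function of the standard Gaussian variables $\sqrt n\,W_n^i(l,m)$. Gaussian concentration gives $\Prob(G>\eta/2)\le e^{-c_*n^2}$ for large $n$.

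Next, let $\psi(t)=\min(1,(|t|-2)_+)$. Then
\[
n^{-1}\rank\big(W_n^i-\chi(W_n^i)\big)\le n^{-1}\Tr\psi(W_n^i).
\]
The right side is also $C/n$-Lipschitz, and it tends to $0$ in probability. So it exceeds any fixed positive number with probability at most $e^{-c_*n^2}$. The rank bound in \eqref{eq:dist} now yields \eqref{eq:seq} for bounded symbols.

\medskip
\noindent\textbf{Step 3: Unbounded symbols.}
The truncated sequence $\omega^K$ is again a symbol, and its empirical process converges to $Q^K$. By \eqref{eq:Aomega}, the rank of $A_n^a(\omega)-A_n^a(\omega^K)$ is at most the number of $j\in\Z_{2N}$ with $|\omega_j|>K$. The portmanteau theorem and \eqref{eq:dist} give, uniformly in the values of the Wigner matrices,
\begin{equation}\label{eq:trunc}
d\big(L_n(\omega),L_n(\omega^K)\big)\le C\,Q(|\omega_0|\ge K)+o(1),
\end{equation}
where $C$ does not depend on $K$.

Every $Q\in\mathcal S$ is the limit of $R^\circ(\omega^{(n)})$ for some symbols of period $2n$. To see this, concatenate independent blocks of law $Q_m$. By the strong law, the empirical processes converge almost surely to an element of $\mathcal S$, and this element tends to $Q$ as $m\to\infty$. A diagonal choice gives the values $\omega_1^{(n)},\ldots,\omega_{n-1}^{(n)}$, and we put $\omega_0^{(n)}=\omega_n^{(n)}=0$.

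Applying \eqref{eq:trunc} and Step 1 to these symbols, we obtain
\[
d\big(\Phi(Q^K),\Phi(Q^{K'})\big)\le C\,Q(|\omega_0|\ge K)+C\,Q(|\omega_0|\ge K').
\]
So the limit \eqref{eq:Phi} exists. For an arbitrary sequence of symbols, \eqref{eq:seq} now follows from \eqref{eq:trunc} and Step 2, with $K$ large.

\medskip
\noindent\textbf{Step 4: Continuity and uniformity.}
Let $Q^{(i)}\to Q$. By Step 3 we can choose increasing $n_i$ and symbols $\omega^{(n_i)}$ of period $2n_i$ such that
\[
\rho\big(R^\circ(\omega^{(n_i)}),Q^{(i)}\big)<1/i,\qquad
\Prob\big(d(L_{n_i}(\omega^{(n_i)}),\Phi(Q^{(i)}))>1/i\big)<1/i .
\]
Then $R^\circ(\omega^{(n_i)})\to Q$. Comparing with \eqref{eq:seq} gives $\Phi(Q^{(i)})\to\Phi(Q)$, which proves (a).

If (b) fails, there are counterexamples with $\delta_i\to0$, $n_i\to\infty$ and $Q^{(i)}\in\mathcal Q$. Pass to a subsequence along which $Q^{(i)}\to Q$ and the same one of $R$, $R^\circ$ is used. The empirical processes then converge to $Q$, and $\Phi(Q^{(i)})\to\Phi(Q)$. This contradicts \eqref{eq:seq} with $\eta/2$ in place of $\eta$.
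\end{proof}

\subsection{Proof of Theorem~\ref{thm:heavy}}
Put $K_n=(\log n)^{2/\alpha}$ and $\beta_n=\E[X\one_{|X|\le K_n}]$, so that $\beta_n\to0$. Define $y\in\mathcal X_n$ by
\[
y_k^a=x_k^a\one_{|x_k^a|\le K_n}-\beta_n .
\]
Its coordinates are independent, centered and bounded by $2K_n$, and their variance tends to $1$. Let $\mathcal C_n(\ell,B)$ be the set of $c\in\mathcal X_n$ with at most $\ell$ non-zero coordinates, each of modulus at most $B$.

Additive relations modulo $2N$ among the positions of the large entries are visible in the symbol, although the matrices do not depend on $N$. In the next lemma we remove the unwanted relations by choosing $N$ suitably.

\begin{lemma}\label{lem:spike}
Fix $\ell$ and $B$. For large $n$ one can assign to each $c\in\mathcal C_n(\ell,B)$ an integer $N(c)\in[n,n+\sqrt n]$ with the following property. Let $R_c$ be the process $R$ of the symbol of $y+\sqrt n\,c$ with period $2N(c)$. Then for every $\delta>0$,
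\[
\lim_n n^{-\alpha/2}\log\Prob\Big(\sup_{c\in\mathcal C_n(\ell,B)}\rho(R_c,Q_c)>\delta\Big)=-\infty .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Let $\mathcal Q_M$ be the closure in $\mathcal S$ of the set of all $Q_c$ with $\kappa\|c\|_\alpha^\alpha\le M$. Since $\alpha<2$, we have $|c|\le\|c\|_\alpha$. Also $\E|\varphi_c(\Theta)|^2\le2|c|^2$. So the second moment of $\omega_0$ is bounded on $\mathcal Q_M$, and $\mathcal Q_M$ is compact. The function $J$ is lower semicontinuous by construction, and the continuity of $\Phi$ gives
\begin{equation}\label{eq:levels}
\Phi(\mathcal Q_M)\subset\{J\le M\}\subset\Phi(\mathcal Q_{M+1}).
\end{equation}
Hence $J$ is a good rate function. If $\|c\|_\alpha\to0$, then $Q_c\to\Gamma$. So $\Phi(\Gamma)$ is the only zero of $J$.

\medskip
\noindent\textit{Upper bound.}
Let
\[
U=\sum_{a,k}|x_k^a|^\alpha\one_{|x_k^a|>K_n}.
\]
For $0<\kappa'<\kappa$, condition \eqref{eq:tail} and $K_n^\alpha=(\log n)^2$ give
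\[
\E\big[e^{\kappa'|X|^\alpha}\one_{|X|>K_n}\big]=o(1/n).
\]
There are $O(n)$ coordinates, so $\E e^{\kappa'U}\to1$. Applying Markov's inequality and letting $\kappa'\uparrow\kappa$, we get for every $M>0$
\begin{equation}\label{eq:U}
\limsup_n n^{-\alpha/2}\log\Prob\big(\kappa U>Mn^{\alpha/2}\big)\le-M .
\end{equation}

Fix $M,\eta>0$, and take $\delta$ from Lemma~\ref{lem:key}(b) for $\mathcal Q_M$ and $\eta$. Choose $\eps>0$ with $2\eps^{2-\alpha}M/\kappa\le(\delta/3)^2$. For large $n$ we may write
\[
x=y+\sqrt n\,c+z+\beta_n\one .
\]
Here $\sqrt n\,c$ keeps the coordinates of $x$ of modulus greater than $\eps\sqrt n$, the vector $z$ keeps those of modulus in $(K_n,\eps\sqrt n]$, and $\one$ is the vector of ones. On the event $\kappa U\le Mn^{\alpha/2}$,
\[
\kappa\|c\|_\alpha^\alpha\le M,\qquad
|z|^2\le(\eps\sqrt n)^{2-\alpha}U\le\eps^{2-\alpha}Mn/\kappa .
\]
On this event $c\in\mathcal C_n(\ell,B)$, with $\ell=\lceil M/(\kappa\eps^\alpha)\rceil$ and $B=(M/\kappa)^{1/\alpha}$. Use the period $2N(c)$. By \eqref{eq:rho},
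\[
\rho(R(\widehat x),R_c)\le\delta/3+o(1).
\]
Outside the exceptional event of Lemma~\ref{lem:spike} for $\delta/3$, it follows that $\rho(R(\widehat x),Q_c)\le\delta$. Now condition on $x$ and apply Lemma~\ref{lem:key}(b). Together with \eqref{eq:U} this gives
\[
\limsup_n n^{-\alpha/2}\log\Prob\big(d(L_n,\Phi(\mathcal Q_M))>\eta\big)\le-M .
\]
Let $F$ be closed and $M<\inf_FJ$. By \eqref{eq:levels}, the compact set $\Phi(\mathcal Q_M)$ is disjoint from $F$, and hence at positive distance from it. The upper bound follows.

\medskip
\noindent\textit{Lower bound.}
By the definition of $J$, it is enough to prove that for all $c\in\mathcal X_m$ and $\eta>0$,
\begin{equation}\label{eq:lower}
\liminf_n n^{-\alpha/2}\log\Prob\big(d(L_n,\Phi(Q_c))\le\eta\big)\ge-\kappa\|c\|_\alpha^\alpha .
\end{equation}
Take $\delta$ from Lemma~\ref{lem:key}(b) for $\{Q_c\}$ and $\eta$. Let $b=\lfloor n/m\rfloor$. Define $c^{(n)}\in\mathcal X_n$ by placing $c_k^a$ at the coordinate $(a,bk)$ and zeros elsewhere. Then $\varphi_{c^{(n)}}(t)=\varphi_c(bt)$. The variable $b\Theta$ is uniform modulo $2$ and $b/n\to1/m$, so $Q_{c^{(n)}}\to Q_c$.

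Choose $\zeta>0$ with $\sqrt2\,\zeta|c|\le\delta/3$. Let $\mathcal E_n$ be the event that
\[
1<\frac{x_{bk}^a}{\sqrt n\,c_k^a}\le1+\zeta\qquad\text{whenever }c_k^a\ne0,
\]
and that all other coordinates of $x$ have modulus at most $K_n$. The last requirement has probability tending to $1$. By independence and \eqref{eq:tail},
\[
\Prob(\mathcal E_n)=\exp\big(-(\kappa\|c\|_\alpha^\alpha+o(1))n^{\alpha/2}\big).
\]
On $\mathcal E_n$ we have $|x-y-\sqrt n\,c^{(n)}|\le(\zeta|c|+o(1))\sqrt n$. Use the period $2N(c^{(n)})$, and remove from $\mathcal E_n$ the exceptional event of Lemma~\ref{lem:spike} for $\delta/3$, whose probability is $o(\Prob(\mathcal E_n))$. On what remains, \eqref{eq:rho} gives $\rho(R(\widehat x),Q_c)\le\delta$ for large $n$. Lemma~\ref{lem:key}(b) then yields \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spike}]
Let $(a_1,k_1),\ldots,(a_l,k_l)$, with $l\le\ell$, be the non-zero coordinates of $c$, and put $\mathbf k=(k_1,\ldots,k_l)$. We choose $N=N(c)$, depending only on this support, so that
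\begin{equation}\label{eq:nores}
\mathbf u\cdot\mathbf k\notin2N\Z\setminus\{0\}\qquad\text{for all }\mathbf u\in\Z^l\text{ with }\|\mathbf u\|_\infty\le\log n .
\end{equation}
Since $|\mathbf u\cdot\mathbf k|\le2n\ell\log n$, each $\mathbf u$ excludes at most $\ell\log n$ values of $N\ge n$. At most $\ell\log n\,(2\log n+1)^\ell$ values are excluded in all, so such an $N$ exists for large $n$.

Fix one of the functions $F=F_u$ in the definition of $\rho$, and let $m=m_u$. Put $f(y)=\int F\,dR_c$. The symbol of $y+\sqrt n\,c$ is $\widehat y_j+\varphi_c(j/N)$. All estimates below are uniform in $c\in\mathcal C_n(\ell,B)$.

\medskip
\noindent\textit{The mean of $f$.}
Let $j$ be at distance at least $\sqrt n$ from $N\Z$. The vector $(\widehat y_{j+s})_{|s|\le m}$ is a sum of independent centered terms of size $O(K_n/\sqrt n)$. Up to factors and errors tending to $1$ and $0$, its covariances are combinations of the averages
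\[
\frac1n\sum_{k<n}\cos\frac{\pi vk}N,\qquad\frac1n\sum_{k<2n}e^{i\pi vk/N},
\qquad v=s-s'\ \text{ or }\ v=2j+s+s'.
\]
For $v=0$ these equal $1$ and $2$. For fixed $v\ne0$ they tend to $0$, as Riemann sums. For $v=2j+s+s'$ they are $O(n^{-1/2})$, as geometric sums. So the covariances converge to those of $\Gamma$, uniformly in $j$. The translates of $F$ are uniformly bounded and uniformly Lipschitz. By Lindeberg's theorem,
\[
\E f(y)=\frac1{2N}\sum_{j\in\Z_{2N}}\overline F\Big(\big(\varphi_c(j/N+s/N)\big)_{|s|\le m}\Big)+o(1),
\qquad\overline F(z)=\E F(\xi+z).
\]
We may replace $s/N$ by $s/n$ here, because $|\varphi_c'|\le Cn$ and $|1/n-1/N|\le n^{-3/2}$. Thus, with $G(t)=\overline F\big((\varphi_c(t+s/n))_{|s|\le m}\big)$,
\begin{equation}\label{eq:twoaverages}
\E f(y)=\frac1{2N}\sum_{j\in\Z_{2N}}G(j/N)+o(1),\qquad
\int F\,dQ_c=\frac12\int_0^2G(t)\,dt .
\end{equation}

Now $G(t)=\Psi(t\mathbf k)$ for a function $\Psi$ on $(\R/2\Z)^l$ that is bounded by $1$ and has a Lipschitz constant depending only on $F$, $\ell$ and $B$. Up to a uniform error $o(1)$, we may replace $\Psi$ by its Fej\'er mean of degree $\lfloor\log n\rfloor$ in each variable. For a character $e^{i\pi t\,\mathbf u\cdot\mathbf k}$ of this degree, \eqref{eq:nores} shows that both averages in \eqref{eq:twoaverages} equal $\one_{\mathbf u\cdot\mathbf k=0}$. Hence
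\[
\E f(y)=\int F\,dQ_c+o(1).
\]

\medskip
\noindent\textit{Concentration of $f$.}
The first and second derivatives of $F$ are bounded. By \eqref{eq:parseval}, $|\nabla f|\le Cn^{-1/2}$ and $\|\nabla^2f\|\le C/n$. So $f$ is the difference of the convex functions $f(y)+C|y|^2/n$ and $C|y|^2/n$. On the cube where all coordinates are at most $2K_n$ in modulus, both have Lipschitz constant $O(K_n/\sqrt n)$.

Talagrand's inequality \cite{Tal} says that a convex $\Lambda$-Lipschitz function of independent variables bounded by $K$ deviates from its mean by more than $t$ with probability at most $C\exp(-c_*t^2/(K\Lambda)^2)$. Therefore
\[
\Prob\big(|f(y)-\E f(y)|>t\big)\le C\exp\big(-c_*t^2n/K_n^4\big).
\]

To control $\rho$ to within a fixed error, finitely many functions $F_u$ suffice. There are $O(n^\ell)$ possible supports. For a fixed support the period is fixed, and both $R_c$ and $Q_c$ are $\sqrt2$-Lipschitz in $c$ for the metric $\rho$. So it suffices to consider a bounded number of values of $c$ for each support. A union bound completes the proof, since $n/K_n^4$ grows faster than $n^{\alpha/2}$.
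\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
\noindent (i) Let $Q'$ be the law of an i.i.d.\ sequence uniform on $[\lambda-\eps,\lambda+\eps]$. Under $Q'$,
\[
(\lambda-\eps)\mathbf P\le\mathbf A^1\le(\lambda+\eps)\mathbf P,
\]
and $\mathcal H(Q')=\log(1/\eps)+O(1)$ as $\eps\to0$. Since $\Phi$ is affine, $\Phi(\theta Q'+(1-\theta)\Gamma)$ gives mass at least $\theta$ to the interval. The convexity of $\mathcal H$ yields the upper bound.

For the lower bound we work under the law $\widetilde\Prob$ from the proof of Theorem~\ref{thm:gauss}. Fix $0<\beta<1/2$. We claim that
\begin{equation}\label{eq:negative}
\widetilde\E\,|\det(A_n^1-\lambda)|^{-\beta}\le C^n .
\end{equation}
Let $Z$ be a centered Gaussian variable of variance $2$ or $4$. For $z\in\C$ we have $\E|Z-z|^{-2\beta}\le C(1+|z|)^{-2\beta}$. If $f$ is a polynomial of degree at most $2$, factorization and the Cauchy--Schwarz inequality give $\E|f(Z)|^{-\beta}\le C|f_i|^{-\beta}$ for each coefficient $f_i$ of $f$.

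By \eqref{eq:Aomega}, $\det(A_n^1-\lambda)$ is a polynomial in the independent variables $\omega_0,\ldots,\omega_n$. It has degree at most $2$ in each, since each multiplies a matrix of rank at most $2$. Integrating one variable at a time, we bound the left side of \eqref{eq:negative} by $C^{n+1}|w|^{-\beta}$, where $w$ is the coefficient of any monomial. By the Cauchy--Binet formula, the part of total degree $n$ is
\[
\sum_{\mathcal J\subset\Z_{2n},\ |\mathcal J|=n}\big|\det(v_j)_{j\in\mathcal J}\big|^2\prod_{j\in\mathcal J}\omega_j .
\]
The set of even residues is invariant under $j\mapsto-j$, so no other set $\mathcal J$ gives the same monomial. The vectors $\sqrt2\,v_j$ with $j$ even form an orthonormal basis. Hence this monomial has coefficient $2^{-n}$, which proves \eqref{eq:negative}.

Let $0<\theta'<\theta$, $\eps<1/2$ and $B=\log^2(1/\eps)$. Consider the open set
\[
O=\{\mu:\mu((\lambda-2\eps,\lambda+2\eps))>\theta'\}.
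\]
Suppose that $L_n\in O$ and $\sum_{j=0}^n\omega_j^2\le Bn$. Then $n^{-1}\Tr(A_n^1)^2\le2B$, and the inequality of arithmetic and geometric means gives
\[
|\det(A_n^1-\lambda)|\le(2\eps)^{\theta'n}(1+4B+2\lambda^2)^{n/2}.
\]
By \eqref{eq:density}, \eqref{eq:energy}, \eqref{eq:negative} and Markov's inequality,
\[
\Prob(L_n\in O)\le\sqrt2\Big(C^n(2\eps)^{\beta\theta'n}(1+4B+2\lambda^2)^{\beta n/2}+e^{-(c_*B-C)n}\Big).
\]
Comparing this with the lower bound of the LDP, we find that as $\eps\to0$,
\[
I_{\theta,\lambda}(\eps)\ge\inf_OI\ge\beta\theta'\log(1/\eps)-O(\log\log(1/\eps)).
\]
Now let $\beta\uparrow1/2$ and $\theta'\uparrow\theta$.

\medskip
\noindent (ii) Put $w_k=2|\Pi(0,k)|^2$. Since $\Pi$ is a projection with diagonal $1/2$, we have $w_0=1/2$ and $\sum_kw_k=1$. For bounded $\omega_0$, the definition of $\tau_Q$ gives
\[
\tau_Q(\mathbf A^1)=\E_Q\omega_0,\qquad\tau_Q\big((\mathbf A^1)^2\big)=\sum_kw_k\E_Q[\omega_0\omega_k].
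\]
By truncation, uniform integrability and Fatou's lemma, every $Q$ with $\E_Q\omega_0^2<\infty$ satisfies
\begin{equation}\label{eq:moments}
\overline{\Phi(Q)}=\E_Q\omega_0,\qquad\Var\Phi(Q)\le\sum_kw_k\operatorname{Cov}_Q(\omega_0,\omega_k).
\end{equation}
Suppose $\Phi(Q)=\mu$ and $h(Q)<\infty$. Then $\mu$ has finite variance. Among laws with mean $\bar\mu$, the entropy relative to $N(0,2)$ is at least $\bar\mu^2/4$. Hence $h(Q)\ge\bar\mu^2/4$ and $\mathcal H(Q)\ge\bar\mu^2/2$.

Adding a constant $s$ to all $\omega_j$ adds $s\mathbf P$ to $\mathbf A^1$, and so translates $\Phi(Q)$ by $s$. For unbounded $Q$ this follows from the continuity of $\Phi$. The translate of $\Gamma$ has $\mathcal H=s^2/2$, which gives the equality.

\medskip
\noindent (iii) By \eqref{eq:moments}, $\Phi(Q_c)$ has mean $c_0$ and variance at most
\[
2w_0+\Var\varphi_c(\Theta)=1+2\sum_{k\ge1}c_k^2\le1+2\Big(\sum_{k\ge1}|c_k|^\alpha\Big)^{2/\alpha}.
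\]
If $J(\mu)<\infty$, then $\mu$ is a limit of measures $\Phi(Q_c)$ along which $\kappa\|c\|_\alpha^\alpha\to J(\mu)$. Their second moments are bounded. So their means converge to $\bar\mu$, and $\Var\mu$ is at most the lower limit of their variances. This proves the inequality.

The measure $\gamma_T*\nu_{s,b}$ has mean $s$ and variance $1+2b^2$. Hence its rate is at least $\kappa(|s|^\alpha+|b|^\alpha)$. For the converse take $c=(s,b,0,\ldots,0)\in\mathcal X_m$ and let $m\to\infty$. Then $Q_c$ converges to the law of $(\xi_j+s+2b\cos(\pi\Theta))_j$. If $\xi$ is replaced by $\xi^K$, conditioning on $\Theta$ shows that the image of this law under $\Phi$ is $\Phi(\Gamma^K)*\nu_{s,b}$. Letting $K\to\infty$ and using the continuity of $\Phi$, we get $\Phi(Q_c)\to\gamma_T*\nu_{s,b}$. Therefore $J(\gamma_T*\nu_{s,b})\le\kappa(|s|^\alpha+|b|^\alpha)$. \qed

\end{document}
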